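# Polynomial-Time Approximation of Fixed Points for Convex-Valued Contractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give polynomial-time algorithms for Nadler's fixed-point theorem for convex-valued correspondences in Euclidean space. The running times do not depend on the contraction factor, which may equal one. For arbitrary convex values, we find a point $x$ with $\operatorname{dist}(x,F(x))\le\varepsilon+\eta\operatorname{diam}F(x)$ in time $\operatorname{poly}(n,1/\eta,\log(1/\varepsilon))$. If the radii of curvature of each value lie within a factor $\kappa$ of one another, we obtain $\operatorname{dist}(x,F(x))\le\varepsilon$ in time $\operatorname{poly}(n,\kappa,\log(1/\varepsilon))$. Both algorithms are deterministic and need only a weak linear optimization oracle. They start from a distribution that is a fixed point in expectation and shrink it to a point by repeated homotheties. Finally, we show that the Tikhonov-regularized problem is PPAD-hard for every positive contraction factor.

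## 1 Introduction

Iterating a contraction with factor $k$ reaches accuracy $\varepsilon$ after about $\log(1/\varepsilon)/(1-k)$ steps. When $k$ is written in binary, this can be exponential in the input length. If the metric is part of the input, finding an approximate fixed point is CLS-complete [DTZ18]. Fixed norms are more tractable. The ellipsoid method solves the Euclidean case in time $\operatorname{poly}(n,\log(1/\varepsilon))$ [STW93, HKS99]. Polynomial-time algorithms have recently been found for $\ell_p$ with $p$ even [DFZ26], for $\ell_\infty$ (see [Fea26]), and for $\ell_1$ [L1-26]. All of these results concern single-valued maps.

**Set-valued contractions.** Nadler's theorem [Nad69] guarantees a point $x\in F(x)$ when the correspondence $F$ contracts the Hausdorff distance. Vlatakis-Gkaragkounis and Xiong [VX26] turned it into a total search problem, Projected-Nadler, and proved that problem CLS-complete. Their formulation is modeled on convex values in Euclidean space, as in Kakutani's theorem and quasi-variational inequalities. Their hard instances, however, have singleton values and encode the difficulty in an ultrametric.

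**The missing algorithm.** The convex Euclidean case is therefore not settled by their hardness result. To our knowledge, the existing methods for it are iterations whose cost grows polynomially in $1/(1-k)$ or $1/\varepsilon$; see [Nad69] and the related method of Beyn and Rieger [BR13]. We address the following question.

> *Can fixed points of convex-valued Euclidean contractions be approximated in polynomial time, however close the contraction factor is to one?*

**The cutting-plane barrier.** For a single-valued Euclidean contraction, each query yields a halfspace containing the fixed point. For a correspondence, these halfspaces need not have a common point. Take $F(x_1,x_2)=[0,1]\times\{g(x_1)\}$, where $g:[0,1]\to(0,1)$ is nonconstant and $\frac12$-Lipschitz. The fixed points form the graph of $g$. Queries just above a low part of the graph and just below a high part give disjoint halfspaces. Thus even the Minty condition used in [AFSZ25] fails for the nearest-point selection.

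One could try another selection. If all values are centrally symmetric, as in this example, their centers form a nonexpansive map. For general convex bodies, every selection rule has Lipschitz constant $\Omega(\sqrt n)$ with respect to the Hausdorff distance [PY89]. Our algorithms do not construct a selection.

### 1.1 Our contributions and techniques

Throughout, $F$ maps $[0,1]^n$ to nonempty compact convex subsets of $[0,1]^n$ and is nonexpansive in the Euclidean Hausdorff distance.

**1. An approximation scheme for all convex values.** We find a point with

$$\boxed{\ \operatorname{dist}(x,F(x))\le\varepsilon+\eta\operatorname{diam}F(x)\ }$$

in deterministic polynomial time, using $O(\eta^{-1}n^3\log^2(n/(\eta\varepsilon)))$ oracle calls (Theorem 3.1 and Corollary 3.2). The relative error is measured against the value at the returned point, which may be exponentially small. By comparison, the standard bound after $\operatorname{poly}(1/\eta)$ steps of damped iteration is $\eta$ times the diameter of the whole domain.

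The algorithm maintains a distribution of pairs $(x,w)$ with $x+w\in F(x)$. If $x$ moves straight toward a point $p$, nonexpansiveness lets us update $w$ without decreasing its component along $x-p$. Moving every point toward $p$ therefore shrinks the distribution while keeping $w$ positively correlated with $x$. This step can change the mean of $w$ badly. We control the mean by mixing several centers $p$, chosen by an expected fixed-point computation. A quadratic potential accounts for both the mean and the variance added by mixing.

**2. Absolute accuracy for round values.** Call a convex body $\kappa$-round if its radii of curvature lie in $[r,\kappa r]$ for some $r\ge0$. For $\kappa$-round values, we find an $\varepsilon$-approximate fixed point in time $\operatorname{poly}(n,\kappa,\log(1/\varepsilon))$ (Theorem 4.1). The scale $r$ is unknown, may vary with $x$, and may vanish. The proof erodes each value by a small multiple of its difference body. This preserves nonexpansiveness and leaves enough room to absorb the relative error.

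We do not obtain absolute accuracy for arbitrary convex values. That case, which includes general polytopes, remains open.

**3. Robustness.** The first algorithm needs no promise. On any input circuit, it returns a certified approximate fixed point or an explicit violation of nonexpansiveness. It tolerates additive errors of order $\eta\varepsilon/\log(n/(\eta\varepsilon))$, whereas Projected-Nadler requires a tolerance below $(1-k)\varepsilon$. For single-valued maps with additive error $\delta$, this gives residual $O(\delta\log(n/\delta))$ in polynomial time (Corollary 3.3).

**4. Hardness of regularization.** Vlatakis-Gkaragkounis and Xiong ask which proximal or Tikhonov regularizations make equilibrium problems with moving constraint sets contractive. We show that the purely Tikhonov problem is PPAD-hard in dimension three, even when the moving set contracts by an arbitrarily small constant factor (Proposition 5.1).

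### 1.2 Organization and prior ideas

Section 2 fixes notation. Section 3 defines the search problem and presents the algorithm. Section 4 treats round values, and Section 5 treats regularization. The proofs are in Appendices A–D.

**Prior ideas.** Our subroutine (Lemma 2.1) is a form of the algorithms for expected fixed points and expected variational inequalities of Zhang et al. [ZAT+25a, ZAT+25b]. These build on the ellipsoid-against-hope method [PR08]; see also [NOR10]. Such distributions were used for single-valued contractions in [DFZ26] and for nonexpansive and slightly expansive maps in [ACP+26]. Inequality (B.1) is an instance of Donchev's relaxed one-sided Lipschitz condition, which also underlies [BR13]. The new ingredients are the shrinking step, its potential, and the reduction by erosion.

## 2 Preliminaries

**Notation and computational model.** All norms are Euclidean unless marked otherwise, and $\mathbb B$ is the closed unit ball. Put $X=[0,1]^n$ and $Y=[-1,2]^n$. We write $[x]$ for the projection of $x$ onto $X$. Numerical inputs are rational. Circuits are well-behaved arithmetic circuits, as in [VX26]. We use them only as oracles that can be evaluated in polynomial time.

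For finitely supported random vectors $u,v$, write

$$\bar u=\mathbb Eu,\qquad \operatorname{Cov}(u,v)=\mathbb E\langle u-\bar u,v-\bar v\rangle,\qquad \operatorname{Var}u=\operatorname{Cov}(u,u),\qquad \sigma_u=\sqrt{\operatorname{Var}u}.$$

**Support functions.** The support function of a nonempty compact convex set $C$ is $h_C(\theta)=\max_{u\in C}\langle\theta,u\rangle$. We use the following standard facts [Sch14, Chapter 1].

- Every finite, convex, positively homogeneous function is a support function.
- Support functions add under Minkowski addition.
- The Hausdorff distance satisfies $H(C,C')=\max_{\|\theta\|=1}|h_C(\theta)-h_{C'}(\theta)|$.
- The function $h_C$ is differentiable at $\theta\ne0$ exactly when the maximizer is unique, and its gradient is then that maximizer.

A correspondence is *nonexpansive* if $H(F(x),F(y))\le\|x-y\|$ for all $x,y$.

**Oracles.** A *$\gamma$-oracle* for $F$ is a map $\Lambda$ with values in $X$ such that, for all rational $x\in X$ and $\theta\in\mathbb Q^n$,

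$$\operatorname{dist}(\Lambda(x,\theta),F(x))\le\gamma,\qquad \langle\theta,\Lambda(x,\theta)\rangle\ge h_{F(x)}(\theta)-\gamma\|\theta\|.$$

Its answers need not belong to $F(x)$. The ellipsoid method [GLS88, Chapter 4] produces such an oracle from a projection oracle of adjustable accuracy. It also produces one from a weak separation oracle for well-bounded values, the access model of [PVZ23].

**Expected fixed points.** The next lemma assumes nothing about continuity. We prove it in Appendix A because we need its two conclusions simultaneously.

**Lemma 2.1.** *Let $\xi\in(0,1)$, and let $M$ be an oracle mapping rational points of $Y$ to rational points of $Y$. With $O(n^2\log(2n/\xi))$ calls to $M$, one can compute a distribution of queried points $z\in Y$ such that*

$$\|\mathbb E[M(z)-z]\|\le\xi,\qquad \operatorname{Cov}(M(z)-z,\,z)\ge-\xi. \tag{2.1}$$

*All queries lie in $G^{-1}\mathbb Z^n$, where $G=\lceil6n/\xi\rceil$. The running time is polynomial in $n$ and the encoding lengths of $\xi$ and the answers.*

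## 3 The Convex Nadler Problem and Its Complexity

Following [VX26], we allow a violation of the hypothesis as an answer. For $\varepsilon\in(0,1)$ and an integer $m\ge2$, set

$$\eta=\frac1m,\qquad T=m\left\lceil\log_2\frac{400mn^2}{\varepsilon^2}\right\rceil,\qquad \delta=\frac{\varepsilon}{64T}. \tag{3.1}$$

**Definition 1 (Convex-Nadler).** An instance consists of a circuit $\Lambda:X\times\mathbb R^n\to X$, a rational $\varepsilon\in(0,1)$ in binary, and an integer $m\ge2$ in unary. A valid output is one of the following.

**(C1)** A point $x\in X$, directions $\theta_1,\dots,\theta_N$, and convex weights $\lambda_1,\dots,\lambda_N$ such that the points $u_i=\Lambda(x,\theta_i)$ satisfy

$$\Big\|x-\sum_i\lambda_iu_i\Big\|\le\varepsilon+\eta\max_{i,j}\|u_i-u_j\|.$$

**(C2)** A tuple $(x,y,\theta,\theta')$ with $x,y\in X$ such that

$$\langle\theta',\Lambda(x,\theta)-\Lambda(y,\theta')\rangle>\|\theta'\|\,(\|x-y\|+\delta).$$

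Each condition involves a bounded number of square roots and can be checked exactly in polynomial time. No continuity of $\Lambda$ is assumed, so there are no regularity outputs.

**Theorem 3.1.** *Convex-Nadler is total. It can be solved in deterministic polynomial time with $O(mn^3\log^2(mn/\varepsilon))$ evaluations of $\Lambda$.*

**Corollary 3.2.** *Let $F$ map $X$ to nonempty compact convex subsets of $X$, and suppose that $H(F(x),F(y))\le\|x-y\|+\delta_0$ for all $x,y\in X$. Given a $\gamma$-oracle with $\delta_0+2\gamma\le\delta$, one can find, within the same bounds, a point $x\in X$ with*

$$\operatorname{dist}(x,F(x))\le2\varepsilon+\eta\operatorname{diam}F(x).$$

**Corollary 3.3.** *Let $\varepsilon\in(0,1)$, and suppose that $f:X\to X$ satisfies*

$$\|f(x)-f(y)\|\le\|x-y\|+\frac{\varepsilon}{128\lceil\log_2(800n^2/\varepsilon^2)\rceil}\qquad\text{for all }x,y\in X.$$

*Given an evaluation oracle for $f$, one can find $x$ with $\|x-f(x)\|\le\varepsilon$ in time $\operatorname{poly}(n,\log(1/\varepsilon))$.*

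**Clouds and their potential.** Extend $\Lambda$ to all $x\in\mathbb R^n$ by $\Lambda(x,\theta)=\Lambda([x],\theta)$. A *cloud of error $r$* is a finitely supported distribution $\pi$ of rational triples $(x,\theta,v)$, called atoms, each satisfying

$$\|v-\Lambda(x,\theta)\|\le r.$$

The *displacement* of an atom is $w=v-x$. For $b>0$, define

$$\Delta_b(\pi)=\|\bar w\|^2+\eta^2\big(b^2\operatorname{Var}x-2b\operatorname{Cov}(w,x)\big). \tag{3.2}$$

Since $\operatorname{Cov}(w,x)\le\operatorname{Cov}(v,x)\le\sigma_v\sigma_x$, we have

$$\Delta_b(\pi)\ge\|\bar w\|^2+\eta^2\big((b\sigma_x-\sigma_v)^2-\sigma_v^2\big). \tag{3.3}$$

Thus $\Delta_b(\pi)\le0$ implies both $\|\bar w\|\le\eta\sigma_v$ and $\sigma_x\le2\sigma_v/b$. For large $b$, such a cloud is concentrated near an approximate fixed point. For small $b$, Lemma 2.1 provides a cloud of small potential. The algorithm increases $b$ geometrically while keeping the potential small.

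**The algorithm.** Put

$$\xi=\frac{\varepsilon^2}{2400nT},\qquad b_j=\frac{\varepsilon}{12n}(1-\eta)^{-j},\qquad r_j=3j\delta.$$

Every call to Lemma 2.1 uses accuracy $\xi$. If a tested tuple satisfies (C2), the algorithm returns it and stops.

1. **Initialize.** Apply Lemma 2.1 to $M(z)=\Lambda(z,0)$. Take the law of $(z,0,M(z))$ and prune it by Lemma 3.5 below. Call the result $\pi_0$.

2. **Shrink.** For $j=0,\dots,T-1$, let $\bar x$ be the mean of $x$ under $\pi_j$, and put $a=\eta^2b_j$. Given $z\in Y$ and an atom $(x,\theta,v)$ of $\pi_j$, define

$$p=\bar x+\frac{z-\bar x}{\eta+a},\qquad \theta'=x-p,\qquad x'=x-\eta\theta',\qquad v'=\Lambda(x',\theta')+e. \tag{3.4}$$

   Here $e$ is a rational vector within $\delta$ of $(r_j+2\delta)\theta'/\|\theta'\|$, computed by a fixed rounding rule. If $\theta'=0$, take $e=0$. Test $([x],[x'],\theta,\theta')$ whenever these quantities are computed.

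   Apply Lemma 2.1 to $M(z)=\mathbb E_{\pi_j}v'$, obtaining a distribution $\nu$. Let $\pi'$ be the law of $(x',\theta',v')$ when the atom and $z\sim\nu$ are independent. Prune $\pi'$ to obtain $\pi_{j+1}$.

3. **Certify.** Let $x^*=[\mathbb E_{\pi_T}x]$. For each atom $(x,\theta,v)$ of $\pi_T$, apply Lemma 2.1 to $M(z)=\Lambda(x^*,v-z)$, testing $([x],x^*,\theta,v-z)$ at every query. Return $x^*$ and the directions $v-z$. The weight of a direction is the weight of its atom times the weight of its point $z$.

The vector $e$ compensates for the tolerance in (C2). We have $\|e\|\le r_{j+1}<1$. Hence $v'\in Y$, Lemma 2.1 applies in Step 2, and $\pi_j$ is a cloud of error $r_j$ for every $j$.

The analysis consists of three lemmas. The first is the main step.

**Lemma 3.4 (Shrinking).** *If round $j$ finds no violation, then*

$$\Delta_{b_{j+1}}(\pi')\le\Delta_{b_j}(\pi_j)+5\xi.$$

**Lemma 3.5 (Pruning).** *Each cloud constructed by the algorithm can be reweighted in polynomial time so that at most $2n+3$ atoms remain and its current potential increases by at most $\xi$. This can be done so that all encoding lengths stay polynomial throughout the algorithm.*

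**Lemma 3.6 (Certification).** *If $\Delta_{b_T}(\pi_T)\le\varepsilon^2/64$, then Step 3 returns a valid output.*

## 4 Absolute Accuracy for Round Values

**Definition 2.** A nonempty compact convex set $C$ is *$\kappa$-round* if, for some $r\ge0$, both

$$h_C(\theta)-r\|\theta\|\qquad\text{and}\qquad\kappa r\|\theta\|-h_C(\theta)$$

are convex functions of $\theta$.

For a smooth body, this says that all principal radii of curvature lie in $[r,\kappa r]$. Singletons qualify with $r=0$, and no symmetry is required.

Approximate best-response sets give a natural example. Let $f:\mathbb R^n\to\mathbb R$ be twice continuously differentiable, with $\mu I\preceq\nabla^2f\preceq LI$ and $\mu>0$. On the boundary of $\{f\le\min f+\tau\}$, we have $2\mu\tau\le\|\nabla f\|^2\le2L\tau$. The radii of curvature therefore lie between $\sqrt{2\mu\tau}/L$ and $\sqrt{2L\tau}/\mu$. The set is $(L/\mu)^{3/2}$-round for every $\tau\ge0$.

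**Theorem 4.1.** *Let $\kappa\ge1$ be an integer and $\varepsilon\in(0,1)$. Let $F$ be a nonexpansive correspondence on $X$ whose values are $\kappa$-round subsets of $X$. A point $x\in X$ with*

$$\operatorname{dist}(x,F(x))\le\varepsilon$$

*can be found deterministically in oracle time $\operatorname{poly}(n,\kappa,\log(1/\varepsilon))$. The algorithm makes $O(\kappa^2n^3\log^2(2\kappa n/\varepsilon))$ calls to a $\gamma$-oracle, for a suitable $\gamma$ with $\log(1/\gamma)=O(\log(2\kappa n/\varepsilon))$.*

If $F$ is a $k$-contraction with $k<1$, nearest-point iteration from $x$ travels a total distance of at most $\operatorname{dist}(x,F(x))/(1-k)$. The theorem therefore also finds a point within $\varepsilon$ of an exact fixed point, with polynomial dependence on $\log(1/(1-k))$.

## 5 The Complexity of Tikhonov Regularization

A quasi-variational inequality with operator $A$ and moving set $F$ asks for $x\in F(x)$ such that $\langle A(x),y-x\rangle\ge0$ for all $y\in F(x)$. When $A=0$, this is Nadler's problem. Adding a Tikhonov term $\mu x$ with any $\mu>0$ changes it to

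$$x=\Pi_{F(x)}(0),$$

where $\Pi_C$ denotes Euclidean projection onto $C$. Quasi-variational inequalities are known to be PPAD-hard in general; see [BCCF24]. The following shows that hardness persists when the moving set is a contraction.

**Proposition 5.1.** *Fix a rational $k\in(0,1)$. Given a Hausdorff $k$-contraction $F$ on $[-1,1]^3$ whose values are explicitly computable parallelograms, and $\varepsilon>0$ in binary, it is PPAD-hard to find $x$ with $\|x-\Pi_{F(x)}(0)\|\le\varepsilon$.*

## 6 Conclusion and Further Directions

Convex-valued Euclidean contractions admit algorithms whose running time is independent of the contraction factor and polylogarithmic in the absolute accuracy. Round values incur no further error, and general convex values incur a small error relative to their diameter. Three questions remain.

1. **Arbitrary convex values.** Can the dependence on $1/\eta$ be reduced to $\operatorname{poly}(\log(1/\eta))$? This would remove roundness from Theorem 4.1. Our erosion need not produce a convex support function when the values are polytopes.

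2. **Other norms.** Do the single-valued algorithms for $\ell_1$, $\ell_\infty$, and other $\ell_p$ norms have convex-valued counterparts? The potential (3.2) relies on the inner product.

3. **Optimal tolerance.** Is the logarithmic loss in Corollary 3.3 necessary?

## References

**[ACP+26]** I. Anagnostides, R. Chauhan, I. Panageas, T. Sandholm, J. Yan. On the computational complexity of performative prediction. arXiv:2601.20180.

**[AFSZ25]** I. Anagnostides, G. Farina, T. Sandholm, B. H. Zhang. A polynomial-time algorithm for variational inequalities under the Minty condition. arXiv:2504.03432.

**[BCCF24]** M. Bernasconi, M. Castiglioni, A. Celli, G. Farina. Improved hardness results for min-max optimization with coupled constraints. arXiv:2411.03248.

**[BR13]** W.-J. Beyn, J. Rieger. A numerical method for the solution of relaxed one-sided Lipschitz algebraic inclusions. arXiv:1308.3639.

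**[CD09]** X. Chen, X. Deng. On the complexity of 2D discrete fixed point problem. *Theoretical Computer Science* 410, 2009.

**[DFZ26]** C. Daskalakis, G. Farina, B. H. Zhang. Polynomial-time computation of $\ell_p$-contraction fixed points for even $p$. arXiv:2607.23863.

**[DTZ18]** C. Daskalakis, C. Tzamos, M. Zampetakis. A converse to Banach's fixed point theorem and its CLS-completeness. *STOC*, 2018.

**[Fea26]** J. Fearnley. How OpenAI solved the $L_\infty$-norm contraction problem in polynomial time. arXiv:2612.02217.

**[GLS88]** M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988.

**[HKS99]** Z. Huang, L. Khachiyan, K. Sikorski. Approximating fixed points of weakly contracting mappings. *Journal of Complexity* 15, 1999.

**[L1-26]** Computing fixed points of $\ell_1$-contractions in polynomial time. arXiv:2612.23939.

**[Nad69]** S. B. Nadler, Jr. Multi-valued contraction mappings. *Pacific Journal of Mathematics* 30, 1969.

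**[NOR10]** A. Nemirovski, S. Onn, U. G. Rothblum. Accuracy certificates for computational problems with convex structure. *Mathematics of Operations Research* 35, 2010.

**[PR08]** C. H. Papadimitriou, T. Roughgarden. Computing correlated equilibria in multi-player games. *Journal of the ACM* 55, 2008.

**[PVZ23]** C. H. Papadimitriou, E.-V. Vlatakis-Gkaragkounis, M. Zampetakis. The computational complexity of multi-player concave games and Kakutani fixed points. *EC*, 2023.

**[PY89]** K. Przesławski, D. Yost. Continuity properties of selectors and Michael's theorem. *Michigan Mathematical Journal* 36, 1989.

**[Sch14]** R. Schneider. *Convex Bodies: The Brunn–Minkowski Theory.* Second edition, Cambridge University Press, 2014.

**[STW93]** K. Sikorski, C. W. Tsay, H. Woźniakowski. An ellipsoid algorithm for the computation of fixed points. *Journal of Complexity* 9, 1993.

**[VX26]** E.-V. Vlatakis-Gkaragkounis, P. Xiong. On the complexity of finding fixed points for set-valued contractions. arXiv:2609.14101.

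**[ZAT+25a]** B. H. Zhang, I. Anagnostides, E. Tewolde, R. E. Berker, G. Farina, V. Conitzer, T. Sandholm. Learning and computation of $\Phi$-equilibria at the frontier of tractability. arXiv:2502.18582.

**[ZAT+25b]** B. H. Zhang, I. Anagnostides, E. Tewolde, R. E. Berker, G. Farina, V. Conitzer, T. Sandholm. Expected variational inequalities. arXiv:2502.18605.

## A Proof of Lemma 2.1

Write $\varphi(z)=M(z)-z$, so that $\|\varphi(z)\|_\infty\le3$. Given $c\in\mathbb Q^n$, obtain $z$ by projecting $c$ onto $Y$ and rounding every coordinate down to a multiple of $1/G$.

If $c_i\notin[-1,2]$, then $z_i$ is the nearest endpoint, and $\varphi_i(z)(c_i-z_i)\le0$. Otherwise, this product is at most $3/G$. Hence

$$\langle\varphi(z),c-z\rangle\le3n/G\le\xi/2. \tag{A.1}$$

Put $R=\lceil7n/\xi\rceil$. Run the central-cut ellipsoid method from the ball $n(R+1)\mathbb B$. At center $c$, query the associated point $z$. If $\varphi(z)=0$, return the point mass at $z$. Otherwise, retain the halfspace $\{q:\langle\varphi(z),q-c\rangle\ge0\}$.

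Stop when the ellipsoid has smaller volume than a ball of radius $\xi/(6n)$. The finite-precision method [GLS88, Section 3.2] does this in $O(n^2\log(2n/\xi))$ steps and polynomial time. Its last ellipsoid contains every point of the initial ball that satisfies all the cuts.

Let $z_1,\dots,z_N$ be the queries. Suppose some $q\in[-R,R]^n$ satisfies $\langle\varphi(z_i),q-z_i\rangle>\xi$ for all $i$. Every $q'$ within $\xi/(6n)$ of $q$ then lies in the initial ball and satisfies $\langle\varphi(z_i),q'-z_i\rangle>\xi/2$. By (A.1), it survives every cut. This contradicts the final volume bound.

The minimax theorem now gives a distribution on the $z_i$ such that

$$\mathbb E\langle\varphi(z),q-z\rangle\le\xi\qquad\text{for every }q\in[-R,R]^n. \tag{A.2}$$

Equivalently, $R\|\mathbb E\varphi(z)\|_1-\mathbb E\langle\varphi(z),z\rangle\le\xi$, so the weights can be found by linear programming.

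Taking $q=\bar z$ in (A.2) gives the covariance bound. Since $|\langle\varphi(z),z\rangle|\le6n$, we also have $\|\mathbb E\varphi(z)\|\le(\xi+6n)/R\le\xi$. ∎

## B Omitted Proofs in Section 3

### B.1 Proof of Lemma 3.4

Write $b=b_j$, $r=r_j$, $s=1-\eta$, and $b'=b/s$. Recall that $a=\eta^2b$ and $s\ge1/2$. All expectations are over an atom of $\pi_j$ and an independent $z\sim\nu$. Put

$$w'=v'-x',\qquad q=p-\bar x,\qquad \varphi=M(z)-z,\qquad d=\mathbb E\varphi.$$

By (3.4),

$$x'-\bar x=s(x-\bar x)+\eta q,\qquad z-\bar x=(\eta+a)q.$$

**Step 1: The radial component does not decrease.** No violation was found, and $\|[x]-[x']\|\le\eta\|\theta'\|$. Therefore

$$\langle\theta',\Lambda(x',\theta')-\Lambda(x,\theta)\rangle\ge-\eta\|\theta'\|^2-\delta\|\theta'\|.$$

We also have $\langle\theta',e\rangle\ge(r+\delta)\|\theta'\|$ and $\langle\theta',\Lambda(x,\theta)-v\rangle\ge-r\|\theta'\|$. Adding the three inequalities gives $\langle\theta',v'-v\rangle\ge-\eta\|\theta'\|^2$. Since $w'-w=v'-v+\eta\theta'$, it follows that

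$$\langle w'-w,\ x-p\rangle\ge0. \tag{B.1}$$

Expanding $x-p=(x-\bar x)-q$, and using the independence of $w$ and $q$, we get

$$\begin{aligned}
\mathbb E\langle w',x-p\rangle&=\operatorname{Cov}(w',x)-\operatorname{Cov}(w',q)-\langle\bar w',\bar q\rangle,\\
\mathbb E\langle w,x-p\rangle&=\operatorname{Cov}(w,x)-\langle\bar w,\bar q\rangle.
\end{aligned}$$

Thus (B.1) implies

$$\operatorname{Cov}(w',x)\ge\operatorname{Cov}(w,x)+\operatorname{Cov}(w',q)+\langle\bar w'-\bar w,\bar q\rangle. \tag{B.2}$$

**Step 2: The choice of centers.** Conditioning on $z$ gives

$$\mathbb E[w'\mid z]=M(z)-\bar x-\eta q=\varphi+aq.$$

Since $q$ is an affine function of $z$, the guarantees (2.1) yield

$$\bar w'=a\bar q+d,\qquad \|d\|\le\xi,\qquad \operatorname{Cov}(w',q)\ge a\operatorname{Var}q-\frac{\xi}{\eta+a}. \tag{B.3}$$

**Step 3: The change in potential.** Independence of $x$ and $q$ gives

$$b'^2\operatorname{Var}x'=b^2\operatorname{Var}x+\frac{\eta^2b^2}{s^2}\operatorname{Var}q.$$

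By (B.2) and the identity $1+\eta/s=1/s$,

$$\begin{aligned}
b'\operatorname{Cov}(w',x')&=b\operatorname{Cov}(w',x)+\frac{\eta b}{s}\operatorname{Cov}(w',q)\\
&\ge b\operatorname{Cov}(w,x)+b\langle\bar w'-\bar w,\bar q\rangle+\frac bs\operatorname{Cov}(w',q).
\end{aligned}$$

Substituting into (3.2), we obtain

$$\begin{aligned}
\Delta_{b'}(\pi')-\Delta_b(\pi_j)\le{}&\Big[\|\bar w'\|^2-\|\bar w\|^2-2\langle\bar w'-\bar w,a\bar q\rangle\Big]\\
&+\Big[\frac{a^2}{s^2}\operatorname{Var}q-\frac{2a}{s}\operatorname{Cov}(w',q)\Big].
\end{aligned}$$

Since $a\bar q=\bar w'-d$, the first bracket equals

$$-\|\bar w'-\bar w\|^2+2\langle\bar w'-\bar w,d\rangle\le\|d\|^2\le\xi.$$

By (B.3) and $s\ge1/2$, the second bracket is at most

$$\frac{a^2(1-2s)}{s^2}\operatorname{Var}q+\frac{2a\xi}{s(\eta+a)}\le4\xi.$$

Their sum is at most $5\xi$. ∎

### B.2 Proof of Lemma 3.5

The potential depends only on the $2n+2$ scalar moments

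$$\mathbb Ex,\qquad\mathbb Ew,\qquad\mathbb E\|x\|^2,\qquad\mathbb E\langle w,x\rangle.$$

Preserving these moments and the total mass imposes $2n+3$ linear equations on nonnegative weights. A basic feasible solution has at most $2n+3$ atoms and can be computed in polynomial time.

To bound the precision needed for the weights, write the update as

$$x'=(1-\eta)x+(\eta-\tau)\bar x+\tau z,\qquad \tau=\frac{\eta}{\eta+a}\in(0,1). \tag{B.4}$$

If all old points have $\ell_\infty$ norm at most $B$, then all new points have norm at most $2B+2$. Hence $\|x\|_\infty\le2^{T+2}$ throughout. Also $v\in Y$ and $b_j\le2^T$.

The potential is therefore a quadratic polynomial in the weights, with coefficients bounded by $\operatorname{poly}(n)2^{O(T)}$. Fix a sufficiently large integer $W$ with $\log W=O(T+\log(2n/\xi))$. Round all weights but one down to multiples of $1/W$, and give the remaining mass to the last atom. This changes the potential by at most $\xi$.

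It remains to bound encoding lengths across rounds. Suppose the points $x$ of $\pi_j$ have a common denominator $Q_j$; initially $Q_0=G$. By (B.4), the new points have the common denominator $Q_jWGm$ times the denominator of $\tau$. The length of $\tau$ is polynomial in the input size, so each round adds polynomially many bits to $Q_j$.

Thus all points and directions have polynomial length. Each $v'$ is computed from these by one circuit evaluation and one rounding, so it too has polynomial length. ∎

### B.3 Proof of Lemma 3.6

Assume that Step 3 finds no violation. Unless stated otherwise, moments refer to $\pi_T$.

**The cloud is concentrated.** Since $v\in Y$, we have $\sigma_v\le\frac32\sqrt n$. Inequality (3.3) and the hypothesis give

$$\|\bar w\|\le\eta\sigma_v+\frac\varepsilon8,\qquad b_T\sigma_x\le2\sigma_v+\frac{m\varepsilon}{8}\le2mn. \tag{B.5}$$

Moreover, $b_T\ge b_02^{T/m}\ge32mn/\varepsilon$. Hence

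$$\sigma_x\le\varepsilon/16. \tag{B.6}$$

**Each atom has a nearby witness at $x^*$.** Fix an atom $(x,\theta,v)$, and put $\rho=\|x-\bar x\|+\varepsilon/16$. We have $r_T+\delta\le\varepsilon/16$ and $\|[x]-x^*\|\le\|x-\bar x\|$. The tests in Step 3 therefore show that, at every queried $z$,

$$\langle v-z,\ v-M(z)\rangle\le\rho\|v-z\|.$$

Let $\nu$ be the distribution computed for this atom, and put $A^2=\mathbb E_\nu\|v-z\|^2$. By (2.1),

$$\begin{aligned}
A^2&=\mathbb E_\nu\langle v-z,v-M(z)\rangle+\mathbb E_\nu\langle v-z,M(z)-z\rangle\\
&\le\rho A+\big\langle v-\mathbb E_\nu z,\ \mathbb E_\nu[M(z)-z]\big\rangle-\operatorname{Cov}_\nu(z,M(z)-z)\\
&\le\rho A+(3\sqrt n+1)\xi\ \le\ \rho A+4n\xi.
\end{aligned}$$

Thus $A\le\rho+2\sqrt{n\xi}$. Since $\sqrt{n\xi}\le\varepsilon/48$, the point $u=\mathbb E_\nu M(z)$ satisfies

$$\|v-u\|\le A+\xi\le\rho+3\sqrt{n\xi}\le\|x-\bar x\|+\varepsilon/8.$$

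**The witnesses certify (C1).** Regard $u$ as a function of the atom. By the last inequality and (B.6),

$$\big(\mathbb E\|v-u\|^2\big)^{1/2}\le3\varepsilon/16.$$

Let $D$ be the largest distance between answers of $\Lambda(x^*,\cdot)$ at the returned directions. Every $u$ is a convex combination of these answers, so $\sigma_u\le D$. It follows that $\sigma_v\le D+3\varepsilon/16$.

The returned convex combination is $\bar u$, which belongs to $X$. Using $x^*=[\bar x]$ and (B.5), we conclude that

$$\|x^*-\bar u\|\le\|\bar x-\bar u\|\le\|\bar w\|+\frac{3\varepsilon}{16}\le\eta\Big(D+\frac{3\varepsilon}{16}\Big)+\frac{5\varepsilon}{16}\le\eta D+\varepsilon.$$

This is (C1). ∎

### B.4 Proofs of Theorem 3.1 and its corollaries

*Proof of Theorem 3.1.* Suppose that Steps 1 and 2 find no violation. Before pruning, the initial cloud satisfies $\|\bar w\|\le\xi$, $\operatorname{Cov}(w,x)\ge-\xi$, and $\operatorname{Var}x\le9n/4$. Its potential is at most

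$$\xi^2+\eta^2\Big(\frac{9n}{4}b_0^2+2b_0\xi\Big)\le\frac{\varepsilon^2}{256}+2\xi.$$

Lemmas 3.4 and 3.5 then give

$$\Delta_{b_T}(\pi_T)\le\frac{\varepsilon^2}{256}+3\xi+6T\xi\le\frac{\varepsilon^2}{256}+\frac{\varepsilon^2}{300}\le\frac{\varepsilon^2}{64}.$$

By Lemma 3.6, the algorithm returns a valid output. This also proves totality.

Initialization, each of the $T$ rounds, and certification each use $O(n^3\log(2n/\xi))$ evaluations of $\Lambda$. The total is $O(mn^3\log^2(mn/\varepsilon))$. Lemmas 2.1 and 3.5 give polynomial bit complexity. ∎

*Proof of Corollary 3.2.* For all rational $x,y,\theta,\theta'$,

$$\begin{aligned}
\langle\theta',\Lambda(x,\theta)\rangle&\le h_{F(x)}(\theta')+\gamma\|\theta'\|\\
&\le\langle\theta',\Lambda(y,\theta')\rangle+(\|x-y\|+\delta_0+2\gamma)\|\theta'\|.
\end{aligned}$$

Hence (C2) is impossible, and the algorithm returns (C1). Each $u_i$ is within $\gamma$ of $F(x)$. Because $F(x)$ is convex, so is $\sum_i\lambda_iu_i$. Therefore

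$$\operatorname{dist}(x,F(x))\le\gamma+\varepsilon+\eta(\operatorname{diam}F(x)+2\gamma)\le2\varepsilon+\eta\operatorname{diam}F(x).$$

∎

*Proof of Corollary 3.3.* Apply Theorem 3.1 with $m=2$ and $\Lambda(x,\theta)=f(x)$. The additive error in the hypothesis equals $\delta$, so (C2) is impossible. In a (C1) output, every $u_i$ equals $f(x)$. ∎

## C Proof of Theorem 4.1

Write $h_x=h_{F(x)}$, and let $r_x$ be a radius witnessing that $F(x)$ is $\kappa$-round. A convex, positively homogeneous function $g$ satisfies $g(\theta)+g(-\theta)\ge0$. Applying this to the two functions in Definition 2 gives

$$2r_x\|\theta\|\le h_x(\theta)+h_x(-\theta)\le2\kappa r_x\|\theta\|. \tag{C.1}$$

In particular, $\operatorname{diam}F(x)\le2\kappa r_x$. Since $F(x)\subseteq X$, we also have $r_x\le1/2$.

**Step 1: Erode the values.** Put $t=1/(\kappa+1)$ and define

$$g_x(\theta)=(1-t)h_x(\theta)-t\,h_x(-\theta).$$

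Because $1-t=t\kappa$, we can write

$$g_x(\theta)=(1-t)\big(h_x(\theta)-r_x\|\theta\|\big)+t\big(\kappa r_x\|\theta\|-h_x(-\theta)\big).$$

Thus $g_x$ is convex and positively homogeneous. It is the support function of a nonempty compact convex set $E(x)$. By (C.1),

$$h_x(\theta)=g_x(\theta)+t\big(h_x(\theta)+h_x(-\theta)\big)\ge g_x(\theta)+2tr_x\|\theta\|,$$

and hence

$$E(x)+2tr_x\mathbb B\subseteq F(x). \tag{C.2}$$

For a unit vector $\theta$,

$$|g_x(\theta)-g_y(\theta)|\le(1-t)\|x-y\|+t\|x-y\|=\|x-y\|.$$

So $E$ is a nonexpansive correspondence with values in $X$.

**Step 2: Build an oracle for $E$.** Put $R=\kappa r_x\le\kappa/2$. Roundness gives a compact convex set $C$ with $F(x)+C=R\mathbb B$.

Fix a unit vector $\theta$. Let $u^*$ and $c^*$ maximize $\langle\theta,\cdot\rangle$ over $F(x)$ and $C$, respectively. Then $u^*+c^*=R\theta$. For every $u\in F(x)$, the point $u+c^*=u-u^*+R\theta$ lies in $R\mathbb B$. Expanding its squared norm yields

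$$\|u-u^*\|^2\le2R\langle\theta,u^*-u\rangle\le\kappa\langle\theta,u^*-u\rangle. \tag{C.3}$$

The maximizer is therefore unique and equals $\nabla h_x(\theta)$.

A $\gamma$-oracle answer is within $\gamma$ of some $u\in F(x)$ with $\langle\theta,u^*-u\rangle\le2\gamma$. For $\gamma\le1$, (C.3) places the answer within $\gamma+\sqrt{2\kappa\gamma}\le3\sqrt{\kappa\gamma}$ of $\nabla h_x(\theta)$. The same bound holds for every nonzero $\theta$, since the oracle guarantee is homogeneous in $\theta$.

The maximizer over $E(x)$ in direction $\theta\ne0$ is

$$\nabla g_x(\theta)=(1-t)\nabla h_x(\theta)+t\nabla h_x(-\theta).$$

Consequently,

$$\Lambda_E(x,\theta)=(1-t)\Lambda(x,\theta)+t\Lambda(x,-\theta)$$

is a $3\sqrt{\kappa\gamma}$-oracle for $E$. For $\theta=0$, substitute any fixed nonzero direction. This oracle does not use $r_x$.

**Step 3: Absorb the relative error.** Apply Corollary 3.2 to $E$, with accuracy $\varepsilon/2$ and $m=\kappa(\kappa+1)$. Choose $\gamma=\delta^2/(36\kappa)$, where $\delta$ is the corresponding tolerance in (3.1). Then $2\cdot3\sqrt{\kappa\gamma}=\delta$, as the corollary requires. We obtain a point with

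$$\operatorname{dist}(x,E(x))\le\varepsilon+\frac{\operatorname{diam}E(x)}{\kappa(\kappa+1)}\le\varepsilon+2tr_x.$$

By (C.2), $\operatorname{dist}(x,F(x))\le\varepsilon$. The time and query bounds follow from Theorem 3.1. ∎

## D Proof of Proposition 5.1

We reduce from the two-dimensional Brouwer problem. Its input is an $L$-Lipschitz circuit $f:[-1,1]^2\to[-1,1]^2$, with $L\ge1$ and $\varepsilon_0\in(0,1)$ in binary. Finding $y$ with $\|y-f(y)\|\le\varepsilon_0$ is PPAD-hard; this is the standard continuous form of the result of [CD09].

Put $r=\min\{k/(3L),\varepsilon_0/5\}$ and $\varepsilon=r\varepsilon_0/2$. For $y\in[-1,1]^2$, let $\hat y$ be the projection of $y/r$ onto $[-1,1]^2$, and put $a(y)=2rf(\hat y)$. Define

$$F(y,s)=\Big\{\big(y',\ \tfrac12-\langle a(y),y'\rangle\big):\ y'\in[-r,r]^2\Big\}.$$

These parallelograms lie in $[-1,1]^3$, because $|\langle a(y),y'\rangle|\le4r^2$. The map $a$ is $2L$-Lipschitz. Matching points with the same $y'$ shows that $F$ has Hausdorff Lipschitz constant at most $2\sqrt2\,rL\le k$.

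The unconstrained minimizer of $\|y'\|^2+(\frac12-\langle a(y),y'\rangle)^2$ is

$$y'=\frac{a(y)}{2(1+\|a(y)\|^2)}=\frac{rf(\hat y)}{1+\|a(y)\|^2}.$$

It lies in $[-r,r]^2$, so it gives the first two coordinates of $\Pi_{F(y,s)}(0)$.

Suppose that $x=(y,s)$ satisfies $\|x-\Pi_{F(x)}(0)\|\le\varepsilon$. Then $\|y/r-y'/r\|\le\varepsilon_0/2$. Since $y'/r\in[-1,1]^2$, also $\|\hat y-y'/r\|\le\varepsilon_0/2$. Finally,

$$\|y'/r-f(\hat y)\|\le\sqrt2\,\|a(y)\|^2\le12r^2\le\varepsilon_0/2.$$

Hence $\|\hat y-f(\hat y)\|\le\varepsilon_0$, and $\hat y$ solves the Brouwer instance. ∎
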